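\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\title{Sharp Correlation Gaps from Cost Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Agrawal, Ding, Saberi and Ye showed that a non-decreasing function with a cross-monotone, $\beta$-budget-balanced, weakly $\eta$-summable cost-sharing scheme has correlation gap at most $\eta\beta e/(e-1)$. The bound $2\beta$ is also known. We define explicit functions $A$ and $B$ and prove that the worst-case gap is exactly $\beta\min\{A(\eta),B(\eta\beta)\}$ whenever $\beta=1$, or $\beta\ge1.148$, or $\eta\le1$, or $\eta\beta\ge3/2$. For the remaining parameters the formula is still a lower bound, and it is exact for schemes with monotone revenue, for partition-type distributions, and in the limit of small marginals. We leave the unrestricted case there open. For all parameters, we determine when each of the two earlier bounds is tight, and we find the exact guarantee of random assignment in welfare maximization with identical utilities.
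\end{abstract}

\section{Introduction}
A planner often knows how likely each client is to request service, but not how the requests depend on one another. One response, going back to Scarf \cite{scarf}, is to plan against the worst distribution that fits the data. A cheaper one is to treat the requests as independent. Agrawal, Ding, Saberi and Ye \cite{adsy} measured the loss from the second approach by the \emph{correlation gap}. Their main theorem bounds it by $\eta\beta\frac e{e-1}$ for non-decreasing costs that have an $(\eta,\beta)$-cost-sharing scheme. Here $\beta$ measures budget balance, and $\eta$ is a weak form of the summability of Roughgarden and Sundararajan \cite{rs}. The bound $2\beta$, which needs no summability, is to our knowledge from the journal version \cite{adsy2}. Thus the best bound we know of is
\begin{equation}\label{old}
\min\Big\{\eta\beta\frac e{e-1},\ 2\beta\Big\}.
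\end{equation}
It is attained by submodular functions, for which $\eta=\beta=1$. However, functions with good cost shares can be far from submodular \cite{bohm}, and recent work on the gap under pairwise independence \cite{ram,rn} stays within the submodular class. We ask for the optimal bound at each pair $(\eta,\beta)$.

Our results are as follows.
\begin{itemize}
\item \emph{Better upper bounds.} The gap is always at most $\beta A(\eta)$. It is also at most $\beta B(\eta\beta)$ if inserting a client never lowers the total collected, which is automatic when $\beta=1$. The bound (\ref{old}) is improved for every pair with $\eta>1$ and either $\eta<2-\ln2$ or $\eta\beta<3/2$.
\item \emph{Matching instances.} For every pair we construct instances whose gap approaches $\beta\min\{A(\eta),B(\eta\beta)\}$. In particular, (\ref{old}) is tight at every pair where we do not improve it. The exact gap is settled outside a narrow region with $1<\beta<1.148$ and $1<\eta<1.5$.
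\item \emph{Welfare maximization.} For identical utilities we obtain the exact ratio of uniformly random assignment, with no exceptional region.
\item \emph{Order-independent schemes.} Under the conventional definition of summability, the constant $e/(e-1)$ can be replaced by $1/\ln2$.
\end{itemize}
Three ideas are borrowed. The exponential clocks of Lemma~\ref{lem:A} come from the submodular analysis of Calinescu, Chekuri, P\'al and Vondr\'ak \cite{ccpv}. The function in Example~1 is that of Mirrokni, Schapira and Vondr\'ak \cite{msv}. Interpolating between two regimes on a logarithmic scale, as in Section~\ref{sec:lower}, is a device from symmetry-gap constructions \cite{msv,von}.

Section~\ref{sec:gap} fixes notation. Section~\ref{sec:main} states the theorems and their consequences. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds, and Section~\ref{sec:conv} treats order-independent schemes. Three technical proofs are in the appendices.

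\section{Correlation Gap}\label{sec:gap}
An instance consists of a finite set $V$, a non-decreasing function $f:2^V\to\mathbb R_{\ge0}$, and marginals $p_i$. The random set $S$ contains each $i$ independently with probability $p_i$. The random set $T$ is independent of $S$ and is drawn from some distribution $\D$ with the same marginals. Write
\[
I=\E f(S),\qquad L=\E f(T).
\]
The correlation gap is the maximum of $L/I$ over $\D$. As in \cite{adsy}, we say that $\D$ is of \emph{partition type} if it picks a uniformly random block from a partition of $V$ into $K$ possibly empty blocks. Then every $p_i$ equals $1/K$.

\section{The gap of functions with cost-sharing schemes}\label{sec:main}
A \emph{word} is an ordered subset of $V$. A \emph{subword} is obtained by deleting elements. We write $f(w)$ for the value of $f$ on the elements of $w$. A scheme assigns a share $\chi(i,w)\ge0$ to every $i\in w$, and we put $\chi(X,w)=\sum_{i\in X}\chi(i,w)$. For $w=i_1\cdots i_n$ define
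\[
R(w)=\sum_{j}\chi(i_j,w),\qquad P(w)=\sum_j\chi(i_j,\,i_1\cdots i_j).
\]
We call $R(w)$ the \emph{revenue}, and the $j$th term of $P(w)$ the \emph{entry price} of $i_j$. An \emph{$(\eta,\beta)$-scheme} in the sense of \cite{adsy} has three properties.
\begin{enumerate}
\item \emph{Budget balance:} $f(w)/\beta\le R(w)\le f(w)$.
\item \emph{Cross-monotonicity:} $\chi(i,v)\ge\chi(i,w)$ if $v$ is a subword of $w$ and $i\in v$.
\item \emph{Weak summability:} $P(w)\le\eta f(w)$.
\end{enumerate}
Non-negativity is no restriction. Replacing shares by their positive parts preserves all three properties, as one sees by passing to the subword on the positive terms. Since $P\ge R$, we may assume $\beta\ge1$ and $\eta\beta\ge1$. The scheme has \emph{monotone revenue} if $R(v)\le R(w)$ whenever $v$ is a subword of $w$. This always holds when $\beta=1$, because then $R=f$.

For $\theta\in[0,1]$ let
\begin{equation}\label{param}
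b=b_\theta=\frac1{\theta+e^{1-\theta}},\qquad
\rho_\theta=\frac1{1-b},\qquad
\eta_\theta=\frac{1+b\ln b}{1-b},\qquad
\lambda_\theta=1+\theta b .
\end{equation}
These are strictly increasing in $\theta$ (Appendix~\ref{app:param}). As $\theta$ goes from $0$ to $1$, $\rho_\theta$ goes from $\frac e{e-1}$ to $2$, $\eta_\theta$ from $1$ to $2-\ln2$, and $\lambda_\theta$ from $1$ to $\frac32$. Define
\[
A(\eta)=\begin{cases}\eta e/(e-1),&\eta\le1,\\ \rho_\theta,&\eta=\eta_\theta,\\ 2,&\eta\ge2-\ln2,\end{cases}
\qquad
B(\lambda)=\begin{cases}\rho_\theta,&\lambda=\lambda_\theta,\\ 2,&\lambda\ge3/2,\end{cases}
\]
and
\[
\kappa^*(\eta,\beta)=\beta\min\{A(\eta),B(\eta\beta)\}.
\]

\begin{theorem}\label{th:upper}
Let $f$ be non-decreasing with an $(\eta,\beta)$-scheme, and let $\D$ be arbitrary.
\begin{enumerate}
\item[(a)] $L\le\beta A(\eta)\,I$.
\item[(b)] If the revenue is monotone, or if $\D$ is of partition type, then $L\le\beta B(\eta\beta)\,I$.
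\item[(c)] In all cases $\big(1/B(\eta\beta)-\max_ip_i\big)L\le\beta I$. If $\eta\beta<\frac32$, then also
\[
L\le\frac{2\beta}{1+(\frac32-\eta\beta)^2/6}\,I .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:lower}
Let $\beta\ge1$, $\eta\ge1/\beta$ and $\zeta>0$. For every large $K$ there is an instance on $K^2$ elements, with marginals $1/K$, an $(\eta,\beta)$-scheme of monotone revenue and a partition-type $\D$, such that $L/I\ge\kappa^*(\eta,\beta)-\zeta$.
\end{theorem}

Let $\kappa(\eta,\beta)$ be the supremum of the correlation gap over all instances with an $(\eta,\beta)$-scheme. The theorems, with the facts in Appendix~\ref{app:param}, give the following.

\begin{corollary}\label{cor:exact}
We have $\kappa(\eta,\beta)=\kappa^*(\eta,\beta)$ outside the region
\[
\mathcal E=\{(\eta,\beta):\ \beta>1,\ B(\eta\beta)<A(\eta)\}.
\]
Every point of $\mathcal E$ has $1<\beta<3/(4-2\ln2)<1.148$ and $1<\eta<3/(2\beta)$. In particular $\kappa(\eta,1)=B(\eta)$ for all $\eta\ge1$, and $\kappa(\eta,\beta)=\beta A(\eta)$ for all $\beta\ge1.148$.
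\end{corollary}

\begin{corollary}
For all $\beta\ge1$ and $\eta\ge1/\beta$:
\[
\kappa(\eta,\beta)=\eta\beta\tfrac e{e-1}\iff\eta\le1,
\qquad
\kappa(\eta,\beta)=2\beta\iff\eta\ge2-\ln2\ \text{ and }\ \eta\beta\ge\tfrac32 .
\]
\end{corollary}

For example, at $\eta=5/4$ the bound (\ref{old}) is about $1.977\beta$. The true value is about $1.886$ for $\beta=1$, and about $1.929\beta$ for $\beta\ge1.148$.

Inside $\mathcal E$ we fall short of a complete answer. There $\kappa^*$ is the exact worst case for monotone revenue, for partition-type distributions, and as $\max_ip_i\to0$. Without such a restriction we show that $\kappa^*\le\kappa\le\beta A(\eta)$, together with the last bound in Theorem~\ref{th:upper}(c). Numerically, the two ends of this interval differ by less than $4\%$.

\medskip\noindent\textbf{Example 1.} (\emph{Tightness for $\eta\le1$})
Divide $V$ into blocks $V_1,\dots,V_K$ of size $K$, and let $T$ be a random block. The function $g(X)=1-\prod_k(1-|X\cap V_k|/K)$ is non-decreasing and submodular. Charge each element its marginal contribution to $g$ over the elements before it. This scheme is cross-monotone and has $P=R=g$. Put $f(X)=\beta g(X)$ if $X$ contains a whole block, and $f(X)=g(X)/\eta$ otherwise. Since $1\le1/\eta\le\beta$, the function $f$ is non-decreasing and we have an $(\eta,\beta)$-scheme for it. Here $L=\beta$ and $I\le(1-(1-1/K)^K)/\eta+\beta K^{1-K}$. This proves Theorem~\ref{th:lower} for $\eta\le1$. \qed

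\subsection{Correlation robust optimization}
Suppose the cost $f(x,\cdot)$ depends on a decision $x$ and has an $(\eta,\beta)$-scheme for every $x$. As observed in \cite{adsy}, a bound on the gap is also an approximation factor: the decision that is optimal under independence has worst-case expected cost within that factor of the robust optimum. Thus the factor $\eta\beta\frac e{e-1}$ of \cite{adsy} improves to $\beta A(\eta)$ in general, and to $\kappa^*(\eta,\beta)$ outside $\mathcal E$ or when revenues are monotone.

\subsection{Welfare maximization}
Let $K$ players have the same utility $f$, and give each good to a uniformly random player. The expected welfare is $KI$, with marginals $1/K$. A partition of the goods has welfare $KL$, where $\D$ is the corresponding partition-type distribution. Hence we obtain the following.

\begin{corollary}
For identical non-decreasing utilities with an $(\eta,\beta)$-scheme, random assignment obtains at least a $1/\kappa^*(\eta,\beta)$ fraction of the optimal welfare. For every $(\eta,\beta)$, this is the best guarantee for random assignment that holds for all $K$.
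\end{corollary}

\section{Proof of Theorem~\ref{th:upper}}\label{sec:upper}
We work with the given marginals and do not split elements, because splitting preserves cross-monotonicity only in part \cite{adsy}. Discard the elements with $p_i=0$, and put
\[
\ell=L/\beta,\qquad F=\E f(S\cup T)/\beta\ge\ell,\qquad\delta=\eta\beta-1 .
\]
We prove two families of inequalities, each indexed by $z\in[0,1]$. The first applies summability to the independent set. The second applies it to $S\cup T$.

\begin{lemma}\label{lem:A}
For every $z\in[0,1]$, $\ (\eta+1-z)\,I\ge(2-z-e^{-z})\,\ell$.
\end{lemma}
\begin{proof}
Let each $i$ arrive at an independent exponential time of rate $p_i$. Let $w_t$ be the word of arrivals up to time $t$, in order of arrival. For $t\le1$ we have $1-e^{-p_it}\le p_i$, so $\E f(w_t)\le I$. The function $Q(t)=\E P(w_t)$ satisfies
\[
Q'(t)=\E\sum_{i\notin w_t}p_i\,\chi(i,w_t\,i).
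\]
Append the elements of $T\setminus w_t$ to $w_t$. The resulting word has expected revenue at least $\ell$, and by cross-monotonicity at most $\E R(w_t)+Q'(t)$. Also $\E R(w_t)\le\min\{Q(t),I\}$. Using $Q'\ge\ell-Q$ on $[0,z]$ and $Q'\ge\ell-I$ on $[z,1]$, we get
\[
\eta I\ge Q(1)\ge(1-e^{-z})\ell+(1-z)(\ell-I).\qedhere
\]
\end{proof}

The second family rests on the following observation. Let $U$ be the set of elements in a prefix of a word $u$, and let $u|_U$ denote that prefix. Entry prices dominate later shares, so $P(u)\ge R(u|_U)+R(u)-\chi(U,u)$. Since $P(u)-R(u)\le\delta f(u)/\beta$, it follows that
\begin{equation}\label{prefix}
R(u|_U)\le\chi(U,u)+\delta f(u)/\beta .
\end{equation}
Thus the elements of a prefix cannot have their shares reduced much by later arrivals.

\begin{lemma}\label{lem:B}
For every $z\in[0,1]$,
\begin{equation}\label{second}
(2-z)\,I\ge(1-e^{-z})\,\mu\ell+\big[1-z-\delta(1-e^{-z})\big]F,
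\end{equation}
where $\mu=1-\min\{\max_ip_i,\ z/(1+z)\}$. If the revenue is monotone or $\D$ is of partition type, then (\ref{second}) holds with $\mu=1$.
\end{lemma}
\begin{proof}
Call $i$ \emph{rare} if $p_i\le z/(1+z)$, and \emph{frequent} otherwise. Rare elements have $p_i\le1/2$. Choose independent times $\tau_i$, independent of $T$. For rare $i$, the time is uniform on $[0,1/p_i]$. For frequent $i$, it is $0$ with probability $p_i$ and $\infty$ otherwise. Put $S_s=\{i:\tau_i\le s\}$, and take $S=S_1$. Words are ordered by time, with ties broken by a fixed order on $V$. Let $w$ be the word on $S$.

For $y\in[0,1]$, let $\chi_i(y)$ be the expected share of $i$ in the word obtained from $w$ by resetting $\tau_i$ to $y$. Define
\[
C_0=\sum_{i\text{ frequent}}p_i\chi_i(0),\qquad
c(y)=\sum_{i\text{ rare}}p_i\chi_i(y),\qquad
d(y)=\sum_{i\text{ rare}}p_i^2\chi_i(y),
\]
and put $\bar c(y)=c(y)+C_0/(1+z)$. Then
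\[
C(s):=\E\chi(S_s,w)=C_0+\int_0^sc(y)\,dy,\qquad C(1)\le I .
\]
We will show, for $s\in(0,1)$, that
\begin{align}
F&\le C(1)+\bar c(s)-d(s),\label{t1}\\
\mu\ell-\delta F&\le C(s)+\bar c(s)+D(s),\label{t2}
\end{align}
where the error term $D$ satisfies
\begin{equation}\label{err}
\int_0^ze^{s-z}D(s)\,ds\le\int_z^1d(y)\,dy .
\end{equation}
These inequalities suffice. Integrate (\ref{t2}) against $e^{s-z}$ over $[0,z]$, integrate (\ref{t1}) over $[z,1]$, and add. Since $\int_0^ze^{s-z}(C+c)\,ds=C(z)-e^{-z}C_0$, we obtain
\[
(1-e^{-z})(\mu\ell-\delta F)+(1-z)(F-C(1))\le C(1)+\Big(\frac{2-z-e^{-z}}{1+z}-e^{-z}\Big)C_0 .
\]
The coefficient of $C_0$ is at most $0$, because $e^z\le(2+z)/(2-z)$. This gives (\ref{second}).

\medskip\noindent\emph{Proof of (\ref{t1}).}
Form a word $W$ on $S\cup T$ by inserting $T\setminus S$ into $w$, the frequent elements at time $0$ and the rare ones at time $s$. An element $i$ is inserted with probability $p_i(1-p_i)$. This event is independent of the other elements' times, and the share of $i$ in $W$ is at most its share when it alone is inserted. Frequent elements have $1-p_i\le1/(1+z)$. Hence
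\begin{equation}\label{ins}
\E\chi(T\setminus S,W)\le\bar c(s)-d(s).
\end{equation}
Now $F\le\E R(W)\le C(1)+\E\chi(T\setminus S,W)$, which gives (\ref{t1}).

\medskip\noindent\emph{Proof of (\ref{t2}) in general.}
Let $J$ be the set of rare elements of $T\setminus S_s$. Obtain $W^*$ from $W$ by giving time $s$ to all of $J$. The elements of time at most $s$ form a prefix $U=S_s\cup(T\setminus S)$ of $W$, and a prefix $U^*=S_s\cup T$ of $W^*$. The first prefix is a subword of the second. Given $T$ and the arrivals up to time $s$, each $i\in J$ belongs to $U$ with probability $(1-p_i)/(1-p_is)\ge\mu$. Therefore
\[
\E R(W|_U)\ge\mu\,\E R(W^*|_{U^*})\ge\mu\ell .
\]
By (\ref{ins}), $\E\chi(U,W)\le C(s)+\bar c(s)$. Applying (\ref{prefix}) to $W$ gives (\ref{t2}) with $D=0$.

\medskip\noindent\emph{Proof of (\ref{t2}) for monotone revenue.}
To get $\mu=1$ we apply (\ref{prefix}) to $W^*$, obtaining $\ell-\delta F\le\E\chi(U^*,W^*)$. Cross-monotonicity alone does not bound the right side, since $w$ need not be a subword of $W^*$. Lemma~\ref{lem:move} in Appendix~\ref{app:move} shows that monotone revenue implies
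\begin{equation}\label{move}
\E\chi(U^*,W^*)\le\E\Big[\chi(U^*\setminus J,W)+\sum_{i\in J}\frac{1-p_is}{1-p_i\min\{\tau_i,1\}}\,\chi(i,W)\Big].
\end{equation}
The first term on the right has expectation at most $C(s)+C_0/(1+z)$. Separating the cases $\tau_i>1$ and $s<\tau_i\le1$, a rare element $i$ contributes to the sum at most
\[
p_i(1-p_is)\chi_i(s)+p_i^2\int_s^1\frac{1-p_is}{1-p_iy}\,\chi_i(y)\,dy .
\]
So (\ref{t2}) holds with $\mu=1$ and
\[
D(s)=\sum_{i\text{ rare}}p_i^2\Big(\int_s^1\frac{1-p_is}{1-p_iy}\,\chi_i(y)\,dy-s\,\chi_i(s)\Big).
\]
To check (\ref{err}), write $p=p_i\le1/2$ and compute the coefficient of $p^2\chi_i(y)$ on its left side. The functions $e^s(1-ps)$ and $s(1-ps)$ are non-decreasing on $[0,1]$. For $y\le z$ the coefficient is therefore
\[
\int_0^ye^{s-z}\frac{1-ps}{1-py}\,ds-ye^{y-z}\le0,
\]
and for $y>z$ it is
\[
\int_0^ze^{s-z}\frac{1-ps}{1-py}\,ds\le\frac{z(1-pz)}{1-p}\le1 .
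\]
This proves (\ref{err}).

\medskip\noindent\emph{Partition-type distributions.}
Here we use a different ordering. Put the blocks in a uniformly random order $T_1,\dots,T_K$, with a fixed order inside each block, and let $w$ be $S$ in this order. Each $T_j$ has law $\D$ and is independent of $S$. For $(j-1)/K<s\le j/K$ define $c(s)=K\,\E\chi(S\cap T_j,w)$. Put $C(s)=\int_0^sc$ and $C_0=d=D=0$, so that again $C(1)\le I$.

Let $W$ be $S\cup T_j$ in the same order. Each $i$ lies in $S$ independently with probability $1/K$, so cross-monotonicity gives $\E\chi(T_j,W)\le c(s)$. This yields (\ref{t1}). The elements before $T_j$ have expected total share at most $C((j-1)/K)\le C(s)$. So (\ref{prefix}), applied to the prefix of $W$ that ends with $T_j$, gives (\ref{t2}) with $\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Lemma~\ref{lem:B} with $z=0$ recovers the known bound $\ell\le2I$. This covers the ranges where $A$ or $B$ equals $2$.

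For (a), take $z=1$ in Lemma~\ref{lem:A} if $\eta\le1$. If $\eta=\eta_\theta$, take $z=\ln(1/b)$. Then $\eta+1-z=(2-z-b)/(1-b)$, so $\ell\le I/(1-b)$.

For (b) and the first part of (c), let $\delta=\theta b$ and $z=1-\theta$, so that $1-\delta=be^z$. The bracket in (\ref{second}) is at least $\theta-\delta\ge0$, and we may replace $F$ by $\ell$. Since
\[
(1-e^{-z})(1-\delta)+1-z=1-\theta b-b+\theta=(1+\theta)(1-b),
\]
we get $I\ge\big(1-b-(1-\mu)\big)\ell$. Both claims follow.

For the last claim, put $\gamma=\frac12-\delta>0$ and $z=\gamma/3$. The bracket is again positive. Using $\mu\ge1-z$ and $z-z^2/2\le1-e^{-z}\le z$, we get
\[
(2-z)I\ge\big(1-\delta z-\tfrac32z^2\big)\ell=\big(1-\tfrac z2+\tfrac{\gamma^2}6\big)\ell .
\]
Hence $I\ge(\frac12+\frac{\gamma^2}{12})\ell$.
\end{proof}

\section{Proof of Theorem~\ref{th:lower}}\label{sec:lower}
By Example~1 we may assume $\eta>1$. Then $\kappa^*=\beta\rho_{\theta^*}$ for some $\theta^*\in(0,1]$. Fix $\theta\in(0,\theta^*)$, so that $1<\eta_\theta\le\eta$ and $\lambda_\theta\le\eta\beta$. It suffices to approach the ratio $\beta/(1-b)$, where $b=b_\theta$. Put $t_0=\ln(1/b)\in[1-\theta,1]$.

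We first design a scheme on strings with two kinds of letters. Light letters stand for scattered requests, and a heavy letter stands for a whole block. We then encode words as random strings, and finally remove the small errors that the encoding causes.

\subsection{A scheme on strings}
A \emph{string} is a finite sequence of light and heavy letters. Light letters have a common length $\Delta>0$, and heavy letters have length $0$. Lay the string out on an interval $[0,t]$. Let $s$ be the position of the first heavy letter, with $s=t$ if there is none. Define $z=\min\{z_1,z_2\}$, where $z_1,z_2\ge0$ solve
\[
e^{z_1}=1/b-\min\{t-s,\theta\},\qquad e^{z_2}-z_2=1/b-\min\{t,1\}.
\]
Then $1-\theta\le z\le t_0$, and $z=1-\theta$ if $t\ge1$. Also $z$ is non-increasing in each of $t$ and $t-s$, and it is Lipschitz in them because $\theta<1$. Let
\[
h_z(y)=b\exp\big((z-y)^+-(y-1)^+\big)\le1,\qquad G(t)=1-h_{t_0}(t).
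\]
The function $G$ is non-decreasing and $1$-Lipschitz, and it equals $1-b$ on $[t_0,1]$. The shares are as follows.
\begin{itemize}
\item A light letter with no heavy letter before it pays the integral of $h_z$ over its interval.
\item The first heavy letter pays $h_z(s)$.
\item A later light letter pays $b$ times the length of the part of its interval with $y\le\min\{s+\theta,1\}$.
\item A later heavy letter pays nothing.
\end{itemize}
In effect, the later letters pay a flat fee that finances a rebate to the earlier ones.

\begin{lemma}\label{lem:string}
\begin{enumerate}
\item[(i)] Inserting a letter does not increase the share of any other letter.
\item[(ii)] A heavy letter directly after a light letter pays at most $1/\Delta$ times the share of that light letter.
\item[(iii)] If there is a heavy letter, then $R=1$ and $P\le\lambda_\theta$. Otherwise $R=G(t)$ and $P\le\eta_\theta G(t)$.
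\end{enumerate}
\end{lemma}
\begin{proof}
An insertion does not decrease $t$, $t-s$, or the position $y$ of an old point. It does not decrease $y-s$ for a point after the first heavy letter. So $z$ does not increase, and no letter that remains under the same rule pays more. A light letter that changes rule goes from density $h_z(y)$ to density at most $b\,\mathbf 1[y\le1]\le h_z(y)$. A heavy letter that changes rule pays $0$. This proves (i). Part (ii) holds because $h_z$ is non-increasing.

For (iii), note that $h_z+h_z'$ equals $b$ on $(z,1)$ and $0$ elsewhere. Hence
\begin{equation}\label{hid}
\int_0^sh_z(y)\,dy+h_z(s)=be^z+b\,(\min\{s,1\}-z)^+ .
\end{equation}
The later letters pay $b\phi$ in total, where $\phi=(\min\{t,s+\theta,1\}-s)^+$. We claim that
\begin{equation}\label{bal}
e^z+(\min\{s,1\}-z)^++\phi=1/b .
\end{equation}
If $t\ge1$, then $z=1-\theta$ and the last two terms on the left sum to $\theta$, as required. If $t<1$, then $t-z\le\theta$. The two terms sum to $t-z$ when $s\ge z$, and to $\min\{t-s,\theta\}$ when $s<z$. In either case this is the larger of the two quantities. So the left side of (\ref{bal}) is
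\[
\max\big\{e^z+\min\{t-s,\theta\},\ e^z-z+t\big\},
\]
which equals $1/b$ by the definition of $z$.

Suppose there is a heavy letter. By (\ref{hid}) and (\ref{bal}), $R=1$. Every prefix has $z\le t_0$, and later letters never see their shares change. Hence
\[
P\le1+b\,(\min\{s,1\}-t_0)^++b\phi\le1+b\theta=\lambda_\theta,
\]
where for $s>t_0$ we used $1-t_0\le\theta$.

Suppose there is no heavy letter. Then (\ref{hid}) and (\ref{bal}) give $R=1-h_z(t)$. If $t\le t_0$, then $z=t_0$. If $t>t_0$, then $h_z(t)$ does not depend on $z\le t_0$. So $R=G(t)$ in both cases. Finally,
\[
P\le\int_0^th_{t_0}(y)\,dy=G(t)+b\,(\min\{t,1\}-t_0)^+ .
\]
The last term vanishes unless $t>t_0$, and then $G(t)\ge1-b$. Thus $P/G(t)\le1+b(1-t_0)/(1-b)=\eta_\theta$.
\end{proof}

\subsection{Encoding words}
Fix a small $\varepsilon\in(0,1)$. Let $V$ consist of blocks $V_1,\dots,V_K$ of size $K$, let $p_i=1/K$, and let $T$ be a random block. Choose independently
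\begin{itemize}
\item a scale $\sigma$, uniform on $[1,1+\varepsilon]$;
\item a threshold $N\in\{2,\dots,K\}$ with $\Pr(N\le n)=\ln n/\ln K$;
\item a uniformly random $a_k\in V_k$ for each $k$.
\end{itemize}
A block is \emph{active} in a word $w$ if $w$ contains at least $N$ of its elements. Turn $w$ into a string as follows. Each element of an inactive block becomes a light letter of length $\sigma/K$. In an active block $V_k$, the element $a_k$ becomes a heavy letter if it is present. The other elements of active blocks are dropped and pay nothing.

Let $\chi_0(i,w)$ be the expected share of $i$, and let $P_0(w)$ be the sum of the entry prices under $\chi_0$. Note that $\chi_0\le2/K$. By Lemma~\ref{lem:string}(iii), the revenue of $\chi_0$ is a set function $f_0\le1$. Let $\pi(w)$ be the probability that the string has a heavy letter. This is a non-decreasing set function, and $\pi\le f_0$. Write $m=|w|/K$.

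\begin{lemma}\label{lem:encode}
There is a constant $\Gamma=\Gamma(\theta,\varepsilon)$ such that, whenever $w'$ is obtained from $w$ by inserting one element,
\[
\chi_0(i,w')\le\chi_0(i,w)+\frac{\Gamma}{K^2\ln K}\quad(i\in w),\qquad
f_0(w')\ge f_0(w)-\frac2{K\ln K}.
\]
Moreover, for every word,
\[
P_0\le\eta_\theta(f_0-\pi)+\lambda_\theta\pi+\frac{2m(1+m)}{\ln K}.
\]
\end{lemma}
The proof is in Appendix~\ref{app:encode}.

\subsection{Removing the errors}
Define
\[
\chi(i,w)=e^{-\varepsilon^2m}\Big(\chi_0(i,w)+\frac{\varepsilon^2}K\Big)+\frac\varepsilon K .
\]
Its revenue is the set function $g=e^{-\varepsilon^2m}(f_0+\varepsilon^2m)+\varepsilon m$, and
\begin{equation}\label{glow}
g\ge f_0+(\varepsilon-\varepsilon^2)m\ge\pi .
\end{equation}
The cost function is $f=g+(\beta-1)\pi$. We verify its properties for $\varepsilon$ small and then $K$ large.

\medskip\noindent\emph{Cross-monotonicity.}
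An insertion multiplies $e^{-\varepsilon^2m}$ by $e^{-\varepsilon^2/K}$. This absorbs an increase in $\chi_0$ of up to $(e^{\varepsilon^2/K}-1)\varepsilon^2/K\ge\varepsilon^4/K^2$. So it suffices that $\Gamma/\ln K\le\varepsilon^4$.

\medskip\noindent\emph{Monotonicity and budget balance.}
If $2/\ln K\le\varepsilon^2$, then $f_0+\varepsilon^2m$ is non-decreasing. An insertion then raises $g$ by at least
\[
\frac\varepsilon K-\frac{\varepsilon^2}K\,e^{-\varepsilon^2m}(1+\varepsilon^2m)\ge\frac{\varepsilon-\varepsilon^2}K>0 .
\]
So the revenue $g$ is monotone, and so is $f$. By (\ref{glow}), $g\le f\le\beta g$.

\medskip\noindent\emph{Summability.}
We claim that
\begin{equation}\label{sum}
P\le\eta_\theta(g-\pi)+\lambda_\theta\pi .
\end{equation}
The right side is at most $\eta(g-\pi)+\eta\beta\pi=\eta f$, so this suffices. Put $m_0=3/((\eta_\theta-1)\varepsilon^3)$. If $m\ge m_0$, then
\[
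P\le\frac3K\sum_{j\ge1}e^{-\varepsilon^2j/K}+\varepsilon m\le\frac3{\varepsilon^2}+\varepsilon m\le\eta_\theta\varepsilon m\le\eta_\theta g,
\]
and (\ref{sum}) follows from $\eta_\theta\le\lambda_\theta$ (Appendix~\ref{app:param}). If $m<m_0$, use $P\le P_0+(\varepsilon+\varepsilon^2)m$. By Lemma~\ref{lem:encode} and (\ref{glow}), the left side of (\ref{sum}) minus its right side is at most
\[
m\Big(\varepsilon+\varepsilon^2-\eta_\theta(\varepsilon-\varepsilon^2)+\frac{2(1+m_0)}{\ln K}\Big).
\]
Since $\eta_\theta>1$, this is at most $0$ for $\varepsilon$ small and $K$ large.

\medskip\noindent\emph{The gap.}
We have $\pi(V_k)=1$, so $L\ge\beta$. For the independent set, the counts $n_k=|S\cap V_k|$ are binomial with parameters $K$ and $1/K$. Therefore
\[
\E\pi(S)\le\sum_k\E\Big[\frac{n_k}K\cdot\frac{\ln n_k}{\ln K}\Big]\le\frac{\E[n_1(n_1-1)]}{\ln K}\le\frac1{\ln K}.
\]
Also $f\le\beta\pi+G((1+\varepsilon)m)+(\varepsilon+\varepsilon^2)m$. For $m=|S|/K$ we have $\E m=1$ and $\E|m-1|\le K^{-1/2}$. Since $G$ is $1$-Lipschitz and $G(1)=1-b$, it follows that $I\le1-b+3\varepsilon+o(1)$ as $K\to\infty$. Taking $\theta$ close to $\theta^*$, then $\varepsilon$ small, and then $K$ large proves Theorem~\ref{th:lower}. \qed

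\section{Order-independent schemes}\label{sec:conv}
In the conventional definition \cite{rs}, shares depend only on the set being served. Such schemes obey a stronger bound, which we do not claim to be tight.

\begin{theorem}
If a non-decreasing $f$ has an $(\eta,\beta)$-scheme whose shares do not depend on the order, then its correlation gap is at most $\beta\min\{2,\ \eta/\ln2,\ 2\eta\beta-1\}$.
\end{theorem}
\begin{proof}
Keep $\ell$, $F$ and $\delta$ from Section~\ref{sec:upper}. Give each $i$ an independent time uniform on $[0,1/p_i]$, and let $S_t$ be the set of arrivals up to time $t\le1$, with $S=S_1$. Put $c(t)=\sum_ip_i\,\E\chi(i,S_t\cup\{i\})$. Then $\E R(S_t)=tc(t)$ and $\E\chi(T,S_t\cup T)\le c(t)$, so
\[
\ell\le\E f(S_t\cup T)/\beta\le(1+t)\,c(t).
\]
At $t=1$ this gives $\ell\le F\le2c(1)\le2I$. Summability along the order of arrival gives $\eta I\ge\int_0^1c(t)\,dt\ge\ell\ln2$. Finally, applying (\ref{prefix}) to $S\cup T$ with $T$ placed first gives $\ell\le c(1)+\delta F\le(1+2\delta)I$.
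\end{proof}

\appendix
\section{Properties of the parameters}\label{app:param}
The function $\theta+e^{1-\theta}$ decreases strictly on $[0,1]$, so $b_\theta$ increases strictly from $1/e$ to $1/2$. Hence $\rho_\theta$ and $\lambda_\theta$ increase strictly. So does $\eta_\theta$, whose derivative in $b$ is $(2-b+\ln b)/(1-b)^2>0$. For $\theta>0$ we have $\rho_\theta/\eta_\theta=1/(1+b\ln b)<e/(e-1)$. Thus $A(\eta)<\eta e/(e-1)$ for all $\eta>1$.

Put $\delta=\theta b$. From $be^{1-\theta}=1-\delta$ we get $1+\ln b=\theta+\ln(1-\delta)$, and therefore
\[
1-\frac{\eta_\theta}{\lambda_\theta}=\frac b{1-b}\cdot\frac{\delta}{1+\delta}\cdot\Big(\frac\delta2+\frac{\delta^2}3+\frac{\delta^3}4+\cdots\Big).
\]
Each factor is non-negative and increasing in $\theta$. So
\[
1\le\frac{\lambda_\theta}{\eta_\theta}\le\frac{\lambda_1}{\eta_1}=\frac3{4-2\ln2}.
\]
The left inequality gives $B(\eta)\le A(\eta)$ for $\eta\ge1$. Now suppose $B(\eta\beta)<A(\eta)$. Then $\eta>1$, so $A(\eta)=\rho_\theta$ for some $\theta$ with $\eta\ge\eta_\theta$ and $\eta\beta<\lambda_\theta$. Hence $\eta\beta<3/2$ and $\beta<3/(4-2\ln2)$, as stated in Corollary~\ref{cor:exact}.

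\section{Moving elements forward}\label{app:move}
\begin{lemma}\label{lem:move}
If the revenue is monotone, then (\ref{move}) holds.
\end{lemma}
\begin{proof}
Condition on $T$, on $J$, and on the times of all elements outside $J$. The variables
\[
X_i=\frac{1-p_i\tau_i}{1-p_is},\qquad i\in J,
\]
are then independent and uniform on $[0,1]$. Moreover $\tau_i\le1$ exactly when $X_i\ge\alpha_i^0:=(1-p_i)/(1-p_is)$. Note that $\alpha_i^0\ge1/2$.

For a vector $\alpha$ with $\alpha_i^0\le\alpha_i\le1$, let $W(\alpha)$ be the word obtained from $W$ by giving time $s$ to every $i\in J$ with $X_i<\alpha_i$. Assign the weight $\omega_i=1/\max\{X_i,\alpha_i\}$ to $i\in J$, the weight $1$ to each element of $U^*\setminus J$, and the weight $0$ to all other elements. Put
\[
\Phi(\alpha)=\E\sum_i\omega_i\,\chi(i,W(\alpha)).
\]
The two sides of (\ref{move}), under our conditioning, are $\Phi(\mathbf 1)$ and $\Phi(\alpha^0)$. We must show that $\Phi(\mathbf 1)\le\Phi(\alpha^0)$.

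Let $\alpha_k$ be a smallest coordinate of $\alpha$, so that all weights are at most $1/\alpha_k$. Raise it to $\alpha_k'=\min\{\alpha_k+h,1\}$, where $h>0$. Condition further on $X_j$ for $j\ne k$. Let $Z$ be the word with $k$ deleted, and let $Z^y$ be the word with $k$ at time $y$. Write $\psi(\cdot)=\sum_{j\ne k}\omega_j\chi(j,\cdot)$.

The expected contribution of $k$ at time $s$ is $\chi(k,Z^s)$ both before and after the change, since its weight is the reciprocal of the probability that it has time $s$. Everything else changes only on the event $\alpha_k\le X_k<\alpha_k'$. On this event,
\[
\psi(Z^{\tau_k})+\chi(k,Z^{\tau_k})/X_k\quad\text{is replaced by}\quad\psi(Z^s).
\]
By cross-monotonicity, $\psi(Z^s)\le\psi(Z)$, and the differences $\chi(j,Z)-\chi(j,Z^{\tau_k})$ are non-negative. Since $R(Z)\le R(Z^{\tau_k})$, these differences sum to at most $\chi(k,Z^{\tau_k})$. Hence
\[
\psi(Z^s)\le\psi(Z^{\tau_k})+\chi(k,Z^{\tau_k})/\alpha_k .
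\]
The increase on the event is thus at most $(1/\alpha_k-1/X_k)f(V)\le4hf(V)$. The event has probability at most $h$, so $\Phi$ increases by at most $4h^2f(V)$. At most $|J|(1+1/h)$ such steps lead from $\alpha^0$ to $\mathbf 1$. Letting $h\to0$ completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:encode}}\label{app:encode}
We use that $\Pr(N=n+1)\le1/(n\ln K)$ for $n\ge1$.

\medskip\noindent\emph{Deleting a light letter.}
Fix the sequence of letters and average shares over $\sigma$. We claim that, for some $\Gamma=\Gamma(\theta,\varepsilon)$, deleting one light letter raises the average share of another light letter by at most $\Gamma/K^2$, and that of a heavy letter by at most $\Gamma/K$.

The deletion does not change which rule applies to a letter. Measure positions in units of $\sigma$. Then each light letter is an interval of length $1/K$, and each of $y$, $y-s$, $t$, $t-s$ changes by at most $1/K$. Under the first two rules the claim follows because $z$ is Lipschitz and $h_z(y)$ is $1$-Lipschitz in both $y$ and $z$. Under the third rule, the point $y$ pays density $b\sigma\,\mathbf 1[\sigma M\le1]$, where $M=\max\{y,(y-s)/\theta\}$. The average of this density over $\sigma$ is a Lipschitz function of $M$, with constant at most $8/\varepsilon$, and $M$ changes by at most $1/(\theta K)$. This proves the claim.

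\medskip\noindent\emph{Inserting an element.}
Suppose the new element lies in $V_k$, and $w$ has $n$ elements of $V_k$. Unless $N=n+1$, the string gains one letter or stays the same. Then no old share increases and the revenue does not decrease, by Lemma~\ref{lem:string}.

Now condition on $N=n+1$, which requires $n\ge1$. The string loses $n$ light letters and may gain one heavy letter. Its revenue falls by at most $2n/K$. We show that the expected share of each $i\in w$ rises by at most $n\Gamma/K^2$.
\begin{itemize}
\item If $i\notin V_k$ is light, this follows from the claim and Lemma~\ref{lem:string}(i).
\item If $i\notin V_k$ is in an active block, then it is heavy with probability $1/K$. In that case its average share rises by at most $n\Gamma/K$.
\item If $i\in V_k$, it pays in $w'$ only when $a_k=i$. This has probability $1/K$ and is independent of the old string. The new string then arises by inserting a heavy letter directly after $i$ and deleting the $n$ light letters of $V_k$. By Lemma~\ref{lem:string}(i) and (ii), the inserted letter initially pays at most $K$ times the old share of $i$. The deletions add at most $n\Gamma/K$ on average.
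\end{itemize}
Multiplying by $\Pr(N=n+1)$ gives the first two inequalities of the lemma.

\medskip\noindent\emph{Entry prices.}
Let $v$ be the string of $w=i_1\cdots i_n$, and let $v_j$ be the prefix of $v$ that comes from $i_1\cdots i_j$. By Lemma~\ref{lem:string}(iii),
\[
\E P(v)\le\eta_\theta(f_0-\pi)+\lambda_\theta\pi .
\]
Let $X$ consist of the first $N-1$ elements of each block that is active in $w$. This set depends only on $N$, and
\[
\E|X|=\sum_k\ \sum_{1\le r<|w\cap V_k|}r\Pr(N=r+1)\le\frac{Km}{\ln K}.
\]
Suppose that $i_j\notin X$ and that no $a_k$ lies in $X$. Then the string of $i_1\cdots i_j$ is $v_j$ with extra light letters inserted. These come from the blocks that are active in $w$ but not yet active in $i_1\cdots i_j$, and $i_j$ is not among them. So $i_j$ pays at most its entry price in $v$, taken to be $0$ if it is dropped.

It remains to bound the exceptional cases, given $N$. If $i_j\in X$, its expected payment is at most $2/K$. If $i_j\notin X$, it is either light and pays at most $2/K$, or it is heavy with probability $1/K$ and then pays at most $1$. In both situations, the conditional probability that some $a_k$ lies in $X$ is at most $|X|/K$. Summing over $j$ gives
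\[
P_0(w)\le\E P(v)+\frac2K\,\E|X|+Km\cdot\frac2K\cdot\frac{\E|X|}K\le\E P(v)+\frac{2m(1+m)}{\ln K}.
\]
This completes the proof. \qed

\end{document}
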